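\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of uniform regularity for ROT]{A short proof of uniform regularity for regularised optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gvalani and Koch proved an interior Lipschitz estimate, uniform in the regularisation parameter, for the transport-like map of quadratic optimal transport with entropic or $L^p$ regularisation, $1<p\le 2$. Their theorem assumes H\"older densities and a bi-$C^{1,\alpha}$ unregularised transport map. We give a short proof of it in full generality. The main step is a Caccioppoli inequality for the dual potentials, which follows from a pointwise computation and the marginal constraints. It takes the place of the sharp support bounds, the cost asymptotics and the variational regularity theory for almost-minimisers.
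\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda,\mu$ be compactly supported, absolutely continuous probability measures on $\R^d$, and let $\Pi(\lambda,\mu)$ be the set of their couplings. For $\e\in(0,1]$ we consider the regularised optimal transport problem
\begin{equation}\label{problem}\tag{ROT}
\min_{\substack{\pi\in\Pi(\lambda,\mu)\\ \pi\ll\lambda\otimes\mu}}\ \int|x-y|^2\dd\pi+\e^2\int h_p\Big(\frac{\mathrm d\pi}{\mathrm d(\lambda\otimes\mu)}\Big)\dd(\lambda\otimes\mu),
\end{equation}
where $h_1(z)=z\log z$ and $h_p(z)=(z^p-1)/(p-1)$ for $p\in(1,2]$.

The standard duality theorem states that \eqref{problem} has a unique minimiser $\rho_\e\,\lambda\otimes\mu$, and that there are continuous functions $f_\e$ on $\supp\lambda$ and $g_\e$ on $\supp\mu$ with
\begin{equation}\label{eq:duality}
\rho_\e(x,y)=(h_p')^{-1}\Big(\frac{f_\e(x)+g_\e(y)-|x-y|^2}{\e^2}\Big).
\end{equation}
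Here $(h_1')^{-1}(t)=e^{t-1}$, while $(h_p')^{-1}(t)=(\frac{p-1}{p}t_+)^{1/(p-1)}$ for $p>1$. See \cite{NutzNotes} for $p=1$, and \cite{NutzQ} and \cite[Proposition 2.3]{GEN} for $p>1$. The role of the transport map is played by
\begin{equation}\label{eq:defT}
T_\e(x)\coloneqq\frac{\int_{\{\rho_\e(x,\cdot)>0\}}y\,h_p''(\rho_\e(x,y))^{-1}\dd\mu(y)}{\int_{\{\rho_\e(x,\cdot)>0\}}h_p''(\rho_\e(x,y))^{-1}\dd\mu(y)},
\end{equation}
which equals $x-\frac12\nabla f_\e(x)$ by Lemma~\ref{lem:gradient} below. Our purpose is to give a simple proof of the following result, the main theorem of Gvalani and Koch \cite{GK}.

\begin{theorem}\label{thm:main}
Let $p\in[1,2]$ and $\alpha\in(0,1]$. Suppose that, on their supports, the densities of $\lambda$ and $\mu$ are of class $C^{0,\alpha}$ and bounded below by $m>0$. Suppose also that the quadratic optimal transport map $T$ from $\lambda$ to $\mu$ is bi-$C^{1,\alpha}$ on $\Omega\coloneqq\supp\lambda$. Then for every $\omega\Subset\Omega$ and every $\e\in(0,1]$, the map $T_\e$ is locally Lipschitz near $\omega$ and
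\[
\esssup_{x\in\omega}|\nabla T_\e(x)|\le C.
\]
The constant depends only on $d,p,\alpha,m,\omega,\Omega$, the $C^{0,\alpha}$-norms of $\lambda,\mu$ and the $C^{1,\alpha}$-norms of $T,T^{-1}$. For $p<2$, the map $T_\e$ is $C^1$ near $\omega$ and the bound holds at every point of $\omega$.
\end{theorem}

The dependence on $\alpha$ and $m$ is left implicit in \cite{GK}; see Remark~\ref{rem:m}. No regularity of the boundaries of the supports is assumed. As in \cite{GK}, the theorem has the following consequence.

\begin{corollary}\label{cor:convergence}
In the setting of Theorem~\ref{thm:main}, $\nabla^2f_\e$ is bounded in $L^\infty(\omega)$ uniformly in $\e$. Moreover, $T_\e\to T$ in $C^{0,\gamma}_{\mathrm{loc}}(\operatorname{int}\Omega)$ as $\e\to0$, for every $\gamma<1$.
\end{corollary}

The regularisation acts at the length scale $\ell\sim\e^{2/(d(p-1)+2)}$. The proof in \cite{GK} runs a Campanato iteration down to this scale and then differentiates \eqref{eq:defT}. Most of the work lies in the iteration. It requires sharp local bounds on the support of the plan, a substitute for them when $p=1$, and a competitor construction which, together with the cost estimates of \cite{EN}, shows that the plan almost minimises the quadratic cost. These are fed into the regularity theory for almost-minimisers that Gvalani and Koch had developed from the variational approach of \cite{GO,OPR}.

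The theorem was used in \cite{GGK} to find the size of the sections of the support. It has been extended up to the boundary by Gonz\'alez-Sanz and Nutz \cite{GN}, for $p=2$ and smooth uniformly convex domains, and by Cheng, Koch and Xiao \cite{CKX}, for $p\in[1,2]$ and $C^{1,\alpha}$ domains. Both extensions build on the variational comparison of \cite{GK}. We do not treat the boundary here.

We keep the division into large and small scales. However, we measure the excess by the $L^2$-norm of the \emph{potentials} instead of by the transport energy of the plan. The gain is easiest to see for unregularised transport between unit densities. There $f(x)+g(y)\le\frac12|x-y|^2$, with equality on the support of the optimal plan $\pi$. For a cut-off function $\zeta$, the marginal constraints give
\[
\frac12\int\zeta(x)^2|x-y|^2\dd\pi=\int\zeta^2(f+g)\dd x+\int\big(\zeta(x)^2-\zeta(y)^2\big)g(y)\dd\pi .
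\]
The first term on the right is non-positive, and the second is handled by Young's inequality. The local transport energy is therefore bounded by $\int(f^2+g^2)$. With this Caccioppoli inequality, harmonic approximation reduces to Rellich's theorem. The computation tolerates errors in the two relations between $f$ and $g$. Since any positive power of $\ell/r$ is summable over geometric scales $r\ge\ell$, crude bounds on these errors are enough, and all $p\in[1,2]$ can be treated together at large scales. Apart from \eqref{eq:duality} and Brenier's theorem \cite{Brenier}, we use only textbook analysis.

Several ingredients are borrowed. Combining a Caccioppoli inequality with a blow-up is a classical scheme in partial regularity, see \cite{Evans}. Iterating the closeness of a transport potential to a quadratic goes back to \cite{Caffarelli,DPF}, and our affine renormalisation follows \cite{GO}. The convexity of the regularised potentials is in \cite{WX,GK} and their extension to $\R^d$ is in \cite{CKX}. Pointwise bounds of the type \eqref{eq:upper} appear in \cite{WX}. For $p=2$, identity \eqref{eq:mean} is in \cite{GN}, where it is combined with a Taylor expansion of the marginal constraints, following \cite{GMS}. The small-scale estimate is a variant of the concavity argument of \cite{GK}. We have not found the Caccioppoli inequality of Lemma~\ref{lem:cacc} in the literature.

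Section~\ref{sec:prelim} introduces the system solved by the potentials and proves their convergence. Section~\ref{sec:Linfty} contains the crude pointwise bounds. Large and small scales are treated in Sections~\ref{sec:large} and~\ref{sec:small}, and the proof is assembled in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B_R(x)$ for open balls, $B_R=B_R(0)$, and $\#_R=(B_R\times\R^d)\cup(\R^d\times B_R)$. The $C^{0,\alpha}$-seminorm on $B_R$ is $[\,\cdot\,]_{\alpha,R}$, and matrices carry the operator norm. By $\omega\Subset\Omega$ we mean $\overline\omega\subset\operatorname{int}\Omega$. Measures are identified with their densities, extended by zero outside the support.

We fix $\Lambda\ge1$ such that both supports lie in $B_\Lambda$ and such that $1/m$ and the four norms in Theorem~\ref{thm:main} are at most $\Lambda$. Unless stated otherwise, constants $c,C>0$ depend only on $d,p,\alpha,\Lambda$.

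\subsection{The convex potentials}
Define $\phi$ and $\ell$ by
\begin{align*}
\phi(t)&=e^t, & \ell^2&=\tfrac12\e^2 &&\text{if }p=1,\\
\phi(t)&=t_+^s,\quad s\coloneqq\tfrac1{p-1}\ge1, & \ell^{d(p-1)+2}&=\tfrac{p}{2(p-1)}\e^2 &&\text{if }p>1.
\end{align*}
For $p=2$ we set $\phi'=1_{(0,\infty)}$. Let $u=\frac12(|x|^2-f_\e)$ and $v=\frac12(|y|^2-g_\e)$. After adding a constant to $v$ if $p=1$, formula \eqref{eq:duality} says that $\rho=\rho_\e$ is given by
\begin{equation}\label{eq:rho}
\rho=\ell^{-d}\phi(\psi/\ell^2),\qquad\psi(x,y)=x\cdot y-u(x)-v(y).
\end{equation}
By continuity, the marginal constraints
\begin{equation}\label{eq:system}
\int\rho(x,y)\dd\mu(y)=1,\qquad\int\rho(x,y)\dd\lambda(x)=1
\end{equation}
hold for every $x\in\supp\lambda$ and every $y\in\supp\mu$, respectively.

The function
\[
N(x,t)=\ell^{-d}\int\phi\Big(\frac{x\cdot y-t-v(y)}{\ell^2}\Big)\dd\mu(y)
\]
is convex on $\R^d\times\R$. In $t$ it decreases from $\infty$ to $0$, strictly while it is positive. The equation $N(x,u(x))=1$ thus extends $u$ to $\R^d$. The extension is convex, because its epigraph is $\{N\le1\}$. We extend $v$ in the same way.

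From now on, a \emph{solution} is a quadruple $(\psi,\lambda,\mu,\ell)$ with the following properties: $\ell>0$; the functions $\lambda,\mu\ge0$ are bounded and compactly supported; $\psi$ and $\rho$ are as in \eqref{eq:rho} with convex $u,v\colon\R^d\to\R$; and \eqref{eq:system} holds for all $x,y\in\R^d$. The measure $\pi\coloneqq\rho\,\lambda\otimes\mu$ then has marginals $\lambda$ and $\mu$, whose mass need not be one. We call the solution obtained from \eqref{problem} the \emph{original solution}.

\begin{lemma}\label{lem:gradient}
For any solution, $u\in C^1(\R^d)$ and
\begin{equation}\label{eq:gradient}
\nabla u(x)=\frac{\int y\,\phi'(\psi(x,y)/\ell^2)\dd\mu(y)}{\int\phi'(\psi(x,y)/\ell^2)\dd\mu(y)}.
\end{equation}
In particular, $\nabla u=T_\e$ on $\Omega$ for the original solution. Moreover, there is $\sigma\in C^1(\R^d)$ with
\begin{equation}\label{eq:mean}
\nabla(u+\sigma)(x)=\int y\,\rho(x,y)\dd\mu(y),\qquad0\le\sigma(x)\le\ell^2+\sup_y\psi_+(x,y).
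\end{equation}
The symmetric statements hold for $v$.
\end{lemma}

\begin{proof}
On $\{N>0\}$, the function $N$ is $C^1$ and can be differentiated under the integral. For $p=2$ this uses that a concave function on $\R^d$ which is positive somewhere vanishes only on a null set. Since $\partial_tN<0$ there, the implicit function theorem gives \eqref{eq:gradient}. The weights in \eqref{eq:defT} and \eqref{eq:gradient} agree up to a constant factor.

Let $\Phi(t)=\int_{-\infty}^t\phi$ and $\sigma(x)=\ell^{2-d}\int\Phi(\psi(x,y)/\ell^2)\dd\mu(y)$. Then $\nabla\sigma=\int(y-\nabla u)\rho\dd\mu$, and $0\le\Phi(t)\le(1+t_+)\phi(t)$. Hence \eqref{eq:mean} follows from \eqref{eq:system}.
\end{proof}

Two further facts hold for any solution with $\ell\le1$. The first is
\begin{equation}\label{eq:lower}
\rho\le C\ell e^{\psi}\quad\text{on }\{\psi<-\ell\}.
\end{equation}
Indeed, on this set $\rho=0$ if $p>1$, and $\rho\le\ell^{-d}e^{\ell-1/\ell}e^\psi$ if $p=1$. The second is that, whenever $\psi(x,\cdot)$ is $L$-Lipschitz on $B_\ell(y)$,
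\begin{equation}\label{eq:upper}
\mu(B_\ell(y))\ge\ell^{d+1}\quad\Longrightarrow\quad\psi(x,y)\le(L+1)\ell.
\end{equation}
Otherwise $\psi(x,\cdot)>\ell$ on $B_\ell(y)$. As $\phi(t)\ge t$ for $t\ge1$, this gives $\rho(x,\cdot)>\ell^{-d-1}$ there, contradicting \eqref{eq:system}.

\subsection{Affine changes of coordinates}
Let $x_0,y_0\in\R^d$, $r>0$ and $M\in\R^{d\times d}$ with $\det M>0$. Write
\begin{equation}\label{eq:coordinates}
x'=x_0+rMx,\qquad y'=y_0+rM^{-\top}y.
\end{equation}
The \emph{rescaling} of a solution with parameters $(x_0,y_0,r,M)$ is given by
\[
\tilde\psi(x,y)=\frac{\psi(x',y')}{r^2},\quad\tilde\lambda(x)=\lambda(x')\det M,\quad\tilde\mu(y)=\frac{\mu(y')}{\det M},\quad\tilde\ell=\frac\ell r.
\]
It is again a solution, since $\tilde\rho(x,y)=r^d\rho(x',y')$ and $r^{-2}x'\cdot y'-x\cdot y$ is affine. Its potential satisfies
\begin{equation}\label{eq:rescaledGradient}
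\nabla\tilde u(x)=r^{-1}M^\top\big(\nabla u(x')-y_0\big).
\end{equation}
A composition of rescalings is a rescaling, and its matrix is the product of their matrices.

We call a solution \emph{balanced} if $\lambda(0)=\mu(0)>0$ and all non-zero values of $\lambda(x)\mu(y)$ lie in $[\Lambda^{-2},\Lambda^2]$. The second condition holds for the original solution and is preserved by rescaling. A balanced solution has $\lambda(0)\ge\Lambda^{-1}$ and $\lambda,\mu\le\Lambda^3$.

\subsection{Convergence of the potentials}\label{sec:convergence}
This subsection concerns the original solution, for which $\ell\le C$. We have
\begin{equation}\label{eq:global}
|\nabla u|,|\nabla v|\le\Lambda\ \text{ on }\R^d,\qquad\psi\le C\ \text{ on }B_\Lambda\times B_\Lambda.
\end{equation}
The gradient bounds follow from \eqref{eq:gradient}. They make $\psi(x,\cdot)$ a $2\Lambda$-Lipschitz function for $x\in B_\Lambda$. The bound on $\psi$ follows, because \eqref{eq:system} provides $y\in\supp\mu$ with $\rho(x,y)\le1$.

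Fix $x_0\in\omega$ and let $B=B_{r_0}(x_0)$, where $r_0=\min\{1,\operatorname{dist}(\omega,\partial\Omega)\}$. Here and in Section~\ref{sec:proof}, constants may also depend on $r_0$. By Brenier's theorem, $T$ is $\lambda$-a.e.\ the gradient of a convex function $u_0$. Our assumptions on $T$ and $T^{-1}$ then give
\begin{equation}\label{eq:elliptic}
u_0\in C^{2,\alpha}(B),\qquad\Lambda^{-1}\Id\le\nabla^2u_0=\nabla T\le\Lambda\,\Id\quad\text{on }B.
\end{equation}
For $x,z\in B$ set $\beta(x,z)=u_0(x)-u_0(z)-T(z)\cdot(x-z)$.

\begin{lemma}\label{lem:start}
If $\ell\le c$, then
\[
\operatorname{osc}_B(u-u_0)+\sup_{x,z\in B}|\psi(x,T(z))+\beta(x,z)|\le C\ell^{\frac1{2d+2}}.
\]
\end{lemma}

\begin{proof}
Cover $B_\Lambda$ by at most $C\ell^{-d}$ cubes of diameter less than $\ell$. Any cube that meets $\{y\colon\mu(B_\ell(y))<\ell^{d+1}\}$ has $\mu$-measure less than $\ell^{d+1}$, so this set has $\mu$-measure at most $C\ell$. We use \eqref{eq:global} when $T(z)$ lies in this set, and \eqref{eq:upper} otherwise. This gives $\int\psi_+(z,T(z))\dd\lambda\le C\ell$. On the other hand, the plan induced by $T$ maximises $\int x\cdot y$ among couplings. Together with \eqref{eq:lower}, this yields
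\[
\int\psi(z,T(z))\dd\lambda\ge\int\psi\dd\pi\ge-C\ell.
\]
Hence $\int|\psi(z,T(z))|\dd\lambda\le C\ell$. The integrand is $C$-Lipschitz on $B$. Averaging it over $B\cap B_\delta(z)$ with $\delta=\ell^{1/(d+1)}$, we find
\[
|\psi(z,T(z))|\le C\delta\quad\text{for }z\in B.
\]
For $x,z\in B$ we also have $\mu(B_\ell(T(z)))\ge\lambda(B\cap B_{\ell/\Lambda}(z))\ge\ell^{d+1}$, so $\psi(x,T(z))\le C\ell$ by \eqref{eq:upper}.

The function $a=u_0-u$ satisfies the identity
\begin{equation}\label{eq:difference}
a(x)-a(z)=\psi(x,T(z))+\beta(x,z)-\psi(z,T(z)).
\end{equation}
Therefore $a(x)-a(z)\le C\delta+\Lambda|x-z|^2$ for all $x,z\in B$. Cut the segment $[z,x]$ into $\lceil\delta^{-1/2}\rceil$ equal pieces and add up this inequality over the pieces. We obtain $\operatorname{osc}_Ba\le C\sqrt\delta$, and \eqref{eq:difference} gives the remaining bound.
\end{proof}

\section{Local $L^\infty$-bounds}\label{sec:Linfty}

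Given a solution, put $f=\frac12|x|^2-u$ and $g=\frac12|y|^2-v$, so that
\[
\psi(x,y)=f(x)+g(y)-\tfrac12|x-y|^2.
\]
We define the excess and the data term by
\[
E=\big\|\psi+\tfrac12|x-y|^2\big\|_{L^2(B_5\times B_5)},\qquad D=[\lambda]_{\alpha,5}+[\mu]_{\alpha,5}.
\]
Adding opposite constants to $u$ and $v$, we always arrange that $\int_{B_5}f\dd x=0$. Then
\begin{equation}\label{eq:E}
E^2=|B_5|\int_{B_5}(f^2+g^2)\dd x.
\end{equation}

\begin{lemma}\label{lem:local}
There is $\eta_0\in(0,\frac14]$ such that every balanced solution with $E+D+\ell\le\eta_0$ satisfies:
\begin{enumerate}
\item $|f|,|g|\le\frac1{16}$ and $\lambda,\mu\ge\frac1{2\Lambda}$ on $B_4$, and $|\nabla u|,|\nabla v|\le C$ on $B_3$;
\item $\psi(x,y)\le\frac14(1-|x-y|)$ on $\#_2$;
\item $\psi\le C\ell$ on $(B_2\times B_2)\cup\#_1$;
\item $\int_{\#_2\cap\{\psi<-\ell\}}(1+|x-y|^2)\dd\pi\le C\ell$.
\end{enumerate}
\end{lemma}

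\begin{proof}
(i) Convex functions that converge to a finite limit on a dense subset of $B_5$ converge locally uniformly on $B_5$ \cite[Theorem 10.8]{Rockafellar}. Passing to a.e.\ convergent subsequences, we see that convex functions tending to $\frac12|x|^2$ in $L^2(B_5)$ do so uniformly on $B_4$. By \eqref{eq:E}, this gives the bounds on $f,g$ for small $\eta_0$. The gradient bounds follow by convexity. Finally, $\lambda,\mu\ge\Lambda^{-1}-4D$ on $B_4$.

(ii) By symmetry we may assume $x\in B_2$. For a unit vector $e$, consider the concave function $k(t)=\psi(x,x+te)$. For $t\in[0,1]$, (i) gives $k(t)\le\frac18-\frac12t^2\le\frac14(1-t)$. It also gives $k(1)-k(0)\le-\frac38+\frac18=-\frac14$. By concavity, $k(t)\le k(1)-\frac14(t-1)\le\frac14(1-t)$ for $t\ge1$.

(iii) On $B_2\times B_2$ this follows from (i) and \eqref{eq:upper} if $\eta_0$ is small. At the other points of $\#_1$ we have $|x-y|\ge1$, so $\psi\le0$ by (ii).

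(iv) By \eqref{eq:lower} and (ii), the integral is at most
\[
C\ell\int_{\#_2}(1+|x-y|^2)e^{-|x-y|/4}\dd x\dd y\le C\ell.\qedhere
\]
\end{proof}

\section{Large-scale regularity}\label{sec:large}

We show that an excess which is small at one scale stays small, in suitable coordinates, down to the scale of the regularisation.

\begin{theorem}\label{thm:large}
There is $\eta_1>0$ such that every balanced solution with $E+D+\sqrt\ell\le\eta_1$ has a balanced rescaling, with parameters $(0,y_0,r,M)$, for which
\[
\tilde E+\tilde D+\tilde\ell\le\eta_0,\qquad\tilde\ell\ge c,\qquad|M^{-1}|\le C.
\]
\end{theorem}

The proof rests on the following Caccioppoli inequality.

\begin{lemma}\label{lem:cacc}
Every balanced solution with $E+D+\ell\le\eta_0$ satisfies
\[
\int_{\#_1}|x-y|^2\dd\pi+\int_{B_1}|f+g|\dd x\le C(E^2+D^2+\ell).
\]
\end{lemma}

\begin{proof}
Let $\zeta(x)=\min\{1,(2-|x|)_+\}$ and
\[
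\Theta(x,y)=\tfrac14\zeta(x)^2|x-y|^2-\zeta(x)^2f(x)-\zeta(y)^2g(y).
\]
This function vanishes outside $\#_2$ and is at most $1+|x-y|^2$. By Lemma~\ref{lem:local}(iv), its $\pi$-integral over $\{\psi<-\ell\}$ is at most $C\ell$.

On $\#_2\cap\{\psi\ge-\ell\}$ we have
\[
\tfrac12|x-y|^2\le f(x)+g(y)+\ell.
\]
Also $|x-y|\le2$ there by Lemma~\ref{lem:local}(ii), so $x,y\in B_4$. Since $\zeta$ is $1$-Lipschitz, we obtain on this set
\begin{align*}
\Theta&\le\ell-\tfrac14\zeta(x)^2|x-y|^2+\big(\zeta(x)^2-\zeta(y)^2\big)g(y)\\
&\le\ell-\tfrac14\zeta(x)^2|x-y|^2+2\zeta(x)|x-y|\,|g(y)|+|x-y|^2|g(y)|\\
&\le\ell+4g(y)^2+2\big(f(x)+g(y)+\ell\big)|g(y)|\\
&\le C\big(\ell+f(x)^2+g(y)^2\big).
\end{align*}
The marginals of $\pi$ are bounded, so $\int\Theta\dd\pi\le C(E^2+\ell)$ by \eqref{eq:E}. Written out, this says
\[
\frac14\int\zeta(x)^2|x-y|^2\dd\pi-\int\zeta^2(f+g)\lambda\dd x\le C(E^2+\ell)+\int\zeta^2g\,(\mu-\lambda)\dd x.
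\]
The last integral is at most $CED$, because $\lambda(0)=\mu(0)$. On $B_2$ we have $f(x)+g(x)=\psi(x,x)\le C\ell$ by Lemma~\ref{lem:local}(iii), and hence $-(f+g)\ge|f+g|-2C\ell$. This proves the claim with $B_1\times\R^d$ in place of $\#_1$. Exchanging the roles of $x$ and $y$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:harmonic}
Consider a sequence of balanced solutions with $0<E_n\to0$ and $D_n+\sqrt{\ell_n}=o(E_n)$. Along a subsequence, $f_n/E_n\to w$ and $g_n/E_n\to-w$ in $L^2(B_1)$, where $w$ is harmonic and $\|w\|_{L^2(B_1)}\le|B_5|^{-1/2}$.
\end{lemma}

\begin{proof}
We omit the index $n$. Let $F=f-\sigma$. By \eqref{eq:mean} and Lemma~\ref{lem:local}(iii),
\[
\nabla F(x)=\int(x-y)\rho(x,y)\dd\mu(y),\qquad|F-f|\le C\ell=o(E)\quad\text{on }B_1.
\]
Jensen's inequality and Lemma~\ref{lem:cacc} give $\int_{B_1}|\nabla F|^2\lambda\dd x\le CE^2$. By Rellich's theorem, a subsequence of $F/E$ converges to some $w$, weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. Thus $f/E\to w$ in $L^2(B_1)$, and \eqref{eq:E} bounds the norm of $w$. In the same way, $g/E$ converges in $L^2(B_1)$ along a further subsequence. Its limit is $-w$, since $\|f+g\|_{L^1(B_1)}\le CE^2$.

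Let $\xi\in C_c^\infty(B_1)$. The remainder $\xi(y)-\xi(x)-\nabla\xi(x)\cdot(y-x)$ is $O(|x-y|^2)$ and vanishes outside $\#_1$. Using Lemma~\ref{lem:cacc} again, we get
\begin{align*}
\int\nabla\xi\cdot\nabla F\,\lambda\dd x&=\int\nabla\xi(x)\cdot(x-y)\dd\pi=\int\big(\xi(x)-\xi(y)\big)\dd\pi+O(E^2)\\
&=\int\xi\,(\lambda-\mu)\dd x+O(E^2)=O(D+E^2)=o(E).
\end{align*}
Divide by $\lambda(0)E$. As $\lambda/\lambda(0)\to1$ uniformly on $B_1$, we find $\int\nabla\xi\cdot\nabla w\dd x=0$. So $w$ is harmonic.
\end{proof}

\begin{lemma}\label{lem:step}
There are $\theta\in(0,\frac1{20}]$ and $\eta,C_1>0$ such that every balanced solution with $E\le\eta$ and $D<\infty$ has a balanced rescaling, with parameters $(0,b,\theta,M)$, for which
\begin{equation}\label{eq:step}
\tilde E\le\tfrac12E+C_1(D+\sqrt\ell),\qquad\tilde D\le\tfrac12D,\qquad|M^{-1}|\le1+C_1E.
\end{equation}
\end{lemma}

\begin{proof}
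Let $w$ be harmonic with $\|w\|_{L^2(B_1)}\le|B_5|^{-1/2}$, and let $Q$ be its second-order Taylor polynomial at $0$. Interior estimates give $|(w-Q)(x)|\le C(d)|x|^3$ on $B_{1/2}$. We can therefore fix $\theta\le\frac1{20}$ with $\theta^\alpha\le\frac14$ such that, for all such $w$,
\begin{equation}\label{eq:theta}
\theta^{-2}\big\|(w-Q)(\theta x)-(w-Q)(\theta y)\big\|_{L^2(B_5\times B_5)}\le\tfrac14.
\end{equation}

Suppose that for every $n$ the claim fails for some solution, with $\eta=1/n$ and $C_1=n$. We again omit the index. The choice $b=0$, $M=\Id$ is balanced and gives $\tilde E\le\theta^{-d-2}E$ and $\tilde D\le\theta^\alpha D$. Since it violates \eqref{eq:step}, we must have $n(D+\sqrt\ell)<\theta^{-d-2}E$. So Lemma~\ref{lem:harmonic} applies. With its limit $w$, and for large $n$ in the subsequence, set
\[
A=\nabla^2w(0),\qquad b=-E\nabla w(0),\qquad M=\Big(\frac{\mu(b)}{\lambda(0)}\Big)^{\frac1{2d}}e^{EA/2}.
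\]
As $\operatorname{tr}A=0$, we have $(\det M)^2=\mu(b)/\lambda(0)$, so this rescaling is balanced. The matrix $M$ is symmetric, and $|\mu(b)-\lambda(0)|\le D=o(E)$ gives
\[
M^{\pm1}=\Id\pm\tfrac12EA+o(E).
\]
For large $n$, the points $x'=\theta Mx$ and $y'=b+\theta M^{-1}y$ thus lie in $B_{1/2}$ whenever $x,y\in B_5$. It also follows that $\tilde D\le(1+o(1))\theta^\alpha D\le\frac12D$ and $|M^{-1}|\le1+nE$.

Uniformly for $x,y\in B_5$ we have
\[
\theta^{-1}(x'-y')=x-y+E\big(\tfrac12A(x+y)+\theta^{-1}\nabla w(0)\big)+o(E),
\]
and therefore
\[
\tfrac12\theta^{-2}|x'-y'|^2=\tfrac12|x-y|^2+E\theta^{-2}\big(Q(\theta x)-Q(\theta y)\big)+o(E).
\]
Insert this into $\tilde\psi=\theta^{-2}(f(x')+g(y')-\frac12|x'-y'|^2)$. By Lemma~\ref{lem:harmonic} and the uniform continuity of $w$ on $B_{1/2}$,
\[
\frac{\tilde\psi+\frac12|x-y|^2}{E}\to\frac{(w-Q)(\theta x)-(w-Q)(\theta y)}{\theta^2}\quad\text{in }L^2(B_5\times B_5).
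\]
By \eqref{eq:theta}, $\tilde E\le\frac12E$ for large $n$. Hence \eqref{eq:step} holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $\eta_1=\min\{\eta,\eta_0\}/(4+8C_1)$. Put $\ell_k=\theta^{-k}\ell$, and let $n\ge0$ be the largest integer with $\sqrt{\ell_n}\le\eta_1$. Suppose that Lemma~\ref{lem:step} has been applied $j\le n$ times in succession, and let $E_k,D_k$ be the quantities after $k$ applications. Summing two geometric series gives $\sum_{k\le j}(D_k+\sqrt{\ell_k})\le4\eta_1$. Summing the first inequality in \eqref{eq:step} then gives
\[
\sum_{k\le j}E_k\le2E_0+8C_1\eta_1\le(2+8C_1)\eta_1\le\eta.
\]
In particular $E_j\le\eta$, so by induction the lemma can be applied $n$ times. At that point $E_n+D_n+\ell_n\le(4+8C_1)\eta_1\le\eta_0$ and $\ell_n>\theta\eta_1^2$. The matrix of the composed rescaling satisfies $|M^{-1}|\le\prod_{k<n}(1+C_1E_k)\le e^{C_1\eta}$.
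\end{proof}

\section{Small-scale regularity}\label{sec:small}

When $\ell$ is of order one, the Lipschitz bound can be read off from \eqref{eq:gradient}. The next statement covers both the final scale of the iteration and the case where $\e$ is not small.

\begin{proposition}\label{prop:small}
Let $K\ge1$, let $X$ be an open ball and let $Y\subset\R^d$ be convex. Consider a solution with $K^{-1}\le\ell\le K$ and $\mu\le K1_Y$, and suppose that
\[
|\nabla u(x)|\le K,\qquad\psi(x,y)\le K-\tfrac14|y|\qquad\text{for }x\in X,\ y\in Y.
\]
Then $\nabla u$ is Lipschitz on $X$, with a constant depending only on $d,p,K$. If $p<2$, then $\nabla u\in C^1(X)$.
\end{proposition}

\begin{proof}
In this proof, constants depend only on $d,p,K$. Write $\chi=\psi/\ell^2$. On $X\times Y$ we have
\begin{equation}\label{eq:chi}
\chi\le K^3-c|y|,\qquad|\nabla_x\chi|=\ell^{-2}|y-\nabla u(x)|\le C(1+|y|).
\end{equation}
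Since $\phi\le C\phi'$ on $(-\infty,K^3]$, \eqref{eq:system} shows that the denominator in \eqref{eq:gradient} is at least $c$. The quotient is bounded by $K$. It therefore suffices to show that
\[
I(x)=\int a(y)\phi'(\chi(x,y))\dd\mu(y),\qquad a\in\{1,y_1,\dots,y_d\},
\]
is $C$-Lipschitz on $X$, and $C^1$ if $p<2$. For $p=1$, this follows from \eqref{eq:chi} by differentiating under the integral. Let $p>1$ from now on. Then only the bounded convex set $Y'=Y\cap B_{4K}$ contributes to the integrals.

\step{1. Level sets}
We claim that for $x\in X$ and $t>0$,
\begin{equation}\label{eq:layer}
|\{y\in Y'\colon0<\chi(x,y)\le t\}|\le Ct.
\end{equation}
As $\int_{Y'}\chi_+^s\dd\mu=\ell^d$, there is $y_*\in Y'$ with $\chi(x,y_*)\ge c_0$, where $c_0=c_0(d,p,K)>0$. We may assume $t<c_0$. By concavity of $\chi(x,\cdot)$, the homothety with centre $y_*$ and ratio $1-t/c_0$ maps $Y'\cap\{\chi(x,\cdot)>0\}$ into $Y'\cap\{\chi(x,\cdot)>t\}$. The left-hand side of \eqref{eq:layer} is thus at most $(1-(1-t/c_0)^d)|Y'|\le Ct$.

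\step{2. The case $p=2$}
Here $\phi'=1_{(0,\infty)}$. Let $x,z\in X$ and $y\in Y'$. If exactly one of $\chi(x,y)$ and $\chi(z,y)$ is positive, then that value is at most $C|x-z|$ by \eqref{eq:chi}. Hence \eqref{eq:layer} gives $|I(x)-I(z)|\le C|x-z|$.

\step{3. The case $1<p<2$}
Now $s>1$, and $\phi'$ is locally absolutely continuous. Its derivative is $\phi''(t)=s(s-1)t^{s-2}$ for $t>0$, and we set $\phi''(t)=0$ for $t\le0$. Fix $q>1$ with $q(s-2)>-1$. By \eqref{eq:chi} and \eqref{eq:layer}, $\|\phi''(\chi(x,\cdot))\|_{L^q(Y')}\le C$ for all $x\in X$. Therefore
\[
G(x)=\int a(y)\phi''(\chi(x,y))\nabla_x\chi(x,y)\dd\mu(y)
\]
satisfies $|G|\le C$. If $x_k\to x$ in $X$, the integrands converge outside the null set $\{\chi(x,\cdot)=0\}$. So $G$ is continuous by Vitali's theorem.

Along a segment in $X$, the function $\chi(\cdot,y)$ is $C^1$ and concave, hence piecewise monotone. The fundamental theorem of calculus thus applies to $\phi'(\chi(\cdot,y))$. Integrating in $y$ and using Fubini's theorem, we get
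\[
I(z)-I(x)=\int_0^1G(x+t(z-x))\cdot(z-x)\dd t.
\]
Hence $I\in C^1(X)$ and $\nabla I=G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:convergence}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x_0\in\omega$ and let $B$ be as in Section~\ref{sec:convergence}. It suffices to show that $T_\e=\nabla u$ is $C$-Lipschitz in some neighbourhood of $x_0$, and $C^1$ there if $p<2$.

\step{1. The initial scale}
Let $y_0=T(x_0)$, $A=\nabla T(x_0)$ and $M_0=A^{-1/2}$. The set $T(B)\subset\supp\mu$ contains $B_{r_0/\Lambda}(y_0)$. Indeed, for $y$ in this ball, \eqref{eq:elliptic} shows that $u_0(x)-x\cdot y$ increases radially near $\partial B$, so it has a minimum in $B$. Moreover, $T_\#\lambda=\mu$ gives $\lambda(x_0)=\mu(y_0)\det A$. The rescaling of the original solution with parameters $(x_0,y_0,r,M_0)$ is therefore balanced.

Let $r\le c$, let $x,y\in B_5$, and let $x',y'$ be as in \eqref{eq:coordinates}. Then $x'\in B$, and $y'=T(z)$ for some $z\in B$ with $|z-x_0|\le Cr$. Taylor expansion of $T$ gives $z=x_0+rM_0y+O(r^{1+\alpha})$. Consequently,
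\[
\beta(x',z)=\tfrac12(x'-z)\cdot A(x'-z)+O(r^{2+\alpha})=\tfrac12r^2|x-y|^2+O(r^{2+\alpha}).
\]
By Lemma~\ref{lem:start} and the H\"older continuity of the densities, for $\ell\le c$ the rescaled solution satisfies
\[
\tilde E+\tilde D+\tilde\ell^{1/2}\le Cr^\alpha+Cr^{-2}\ell^{\frac1{2d+2}}+(\ell/r)^{1/2}.
\]
We choose first $r$ and then $\ell_*>0$, both independently of $x_0$ and $\e$, so that the right-hand side is at most $\eta_1$ whenever $\ell\le\ell_*$.

\step{2. The case $\ell\le\ell_*$}
Compose the rescaling of Step 1 with the one from Theorem~\ref{thm:large}. We obtain a balanced rescaling $(\hat\psi,\hat\lambda,\hat\mu,\hat\ell)$ of the original solution, whose first parameter is $x_0$ and whose matrix satisfies $|M^{-1}|\le C$. It has $\hat\ell\ge c$, and Lemma~\ref{lem:local} applies to it. In particular,
\[
|\nabla\hat u(x)|\le C,\qquad\hat\psi(x,y)\le\tfrac12-\tfrac14|y|\qquad\text{for }x\in B_1,\ y\in\R^d.
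\]
By Proposition~\ref{prop:small} with $X=B_1$ and $Y=\R^d$, the map $\nabla\hat u$ is $C$-Lipschitz on $B_1$, and $C^1$ if $p<2$. By \eqref{eq:rescaledGradient}, the same holds for $\nabla u$ near $x_0$, with the Lipschitz constant multiplied by $|M^{-1}|^2\le C$.

\step{3. The case $\ell>\ell_*$}
In view of \eqref{eq:global}, Proposition~\ref{prop:small} applies directly to the original solution, with $X=Y=B_\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convergence}]
The first claim follows from $\nabla^2f_\e=2(\Id-\nabla T_\e)$. By Theorem~\ref{thm:main} and \eqref{eq:global}, the maps $T_\e=\nabla u$ are precompact in $C^{0,\gamma}_{\mathrm{loc}}(\operatorname{int}\Omega)$. Lemma~\ref{lem:start} shows that their only possible limit as $\e\to0$ is $\nabla u_0=T$.
\end{proof}

\begin{remark}\label{rem:m}
The constant in Theorem~\ref{thm:main} has to depend on the lower bound for the densities. Take $d=p=1$, and let $\lambda=\mu$ be proportional to $t+(|x|-1)_+$ on $[-2,2]$. Then $T$ is the identity, and all other data in the theorem stay bounded as $t\downarrow0$. For fixed $\e$, the proof of \eqref{eq:global} bounds $\rho$ independently of $t$. The mass that $\rho(0,\cdot)\mu$ gives to $[-1,1]$ therefore tends to zero. By \eqref{eq:gradient} and symmetry, $T_\e'(0)=\ell^{-2}\int y^2\rho(0,y)\dd\mu(y)$, so $\liminf_{t\downarrow0}T_\e'(0)\ge2\e^{-2}$.
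\end{remark}

\end{document}
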